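# A short proof of the tight bound for randomized distributed counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Yi and Zhang showed that tracking a count over $k\le 1/\varepsilon^2$ sites, with relative error $\varepsilon$, takes $\Theta(\frac{\sqrt k}{\varepsilon}\log N)$ messages. We give short, self-contained proofs of both bounds. The upper bound uses randomized rounding and one geometric series. The lower bound uses a partition of the Boolean cube into subcubes and the size of the middle binomial coefficient. The two bounds match for every stream length $N$, and the upper bound on communication holds in every execution.

## 1. The theorem

Items arrive one at a time at $k$ sites. Site $i$ has received $n_i$ items so far, and $n=\sum_i n_i$. Each site has a two-way channel to a coordinator, which maintains an estimate $\hat n$.

We use the model of [HYZ]. A party acts only when it receives an item or a message, and it has no clock. All communication caused by an arrival finishes before the next arrival, with simultaneous messages ordered by a fixed rule. A broadcast counts as $k$ messages. There are at most $N$ items, and a word holds an integer up to $N$.

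A randomized protocol is an *$\varepsilon$-tracker* if, after each fixed sequence of $n$ arrivals with $0\le n\le N$,
$$\Pr\big[\,|\hat n-n|\le\varepsilon n\,\big]\ge 0.9 .$$

**Theorem.** *Let $0<\varepsilon\le 3/4$, $1\le k\le 1/\varepsilon^2$ and $N\ge1$. Put $s=\sqrt k/\varepsilon$.*

**(a)** *There is an $\varepsilon$-tracker in which every party stores $O(1)$ words and every execution uses $O(s\log(1+N/s))$ messages of $O(1)$ words each.*

**(b)** *Every $\varepsilon$-tracker uses $\Omega(s\log(1+N/s))$ messages in expectation on some input, even with unlimited message length, memory and computation.*

For $N\ge s^2$ both bounds are $\Theta(\frac{\sqrt k}{\varepsilon}\log N)$. This is the main theorem of [HYZ] (Theorems 2.1 and 2.4 there), which assumes that $N$ is sufficiently large. The condition $\varepsilon\le3/4$ is automatic for $k\ge2$. For $k=1$ some such condition is necessary, since $\hat n=0$ is always correct when $\varepsilon=1$. We do not treat the extensions to frequencies and ranks in [HYZ].

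## 2. Previous proofs and what is new

The deterministic complexity is $\Theta(\frac k\varepsilon\log N)$ [KCR, YZ].

**Upper bound.** The problem is easy if $n$ is known within a constant factor. The work lies in changing the scale as $n$ grows, because a scale chosen from the estimate is correlated with the error of that estimate.

- Huang, Yi and Zhang [HYZ] report local counts at a random rate and compute the mean and variance of a truncated geometric estimator. A second, deterministic protocol chooses the rate. At each change of rate, a resampling step restores the distribution of the stored reports.
- Xiong, Zhu and Huang [XZH] place a random threshold in each block of a site's stream and collect exact counts between rounds. They add differential privacy to handle adaptive inputs.
- Cohen, Shechner and Stemmer [CSS] give a very simple optimal protocol, based on sampling and periodic exact counts. Its analysis uses tail bounds for partial sums of geometric variables, a bound on the random number of rounds, and a separate argument converting accuracy per round into accuracy at a fixed time. Their protocol also withstands adaptive inputs, which neither [HYZ] nor this paper claims.

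Our protocol lets the estimate choose its own scale. Rounding errors are bounded, so the scale is *never* too large. We can therefore bound the squared error by its sum over all permitted scales, and the correlation becomes irrelevant. No second protocol, resampling argument, exact synchronization or stopping-time analysis is needed.

Randomized rounding is standard, and our use of it is close to the thresholds of [XZH]. Summing over possible scales is familiar from the analysis of distinct-element sampling [GT]. The contribution is the observation that together they prove all of (a).

**Lower bound.** The proof in [HYZ] reduces from deciding whether $k/2+\sqrt k$ or $k/2-\sqrt k$ sites hold a 1. It reorders the communication and uses symmetry to reach a sampling problem. It then needs a lower bound for distinguishing two hypergeometric distributions, which is cited and also argued by normal approximation.

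We keep the growing batches of [HYZ], but use independent bits. Related problems on independent bits appear in [LRV] and [WZ]. In particular, Woodruff and Zhang [WZ] combine independence given the transcript with anti-concentration to prove a one-shot information bound.

Our argument counts messages directly, including the information conveyed by silence. It needs no intermediate problem, information theory or limit theorem. One calculation covers the whole range from $k=1$ to $k=1/\varepsilon^2$.

The proofs below use none of the cited results.

## 3. Proof of the upper bound

All parties know a step size $\Delta$, initially $1$. Site $i$ holds an offset $u_i$, uniform in $\{0,\dots,\Delta-1\}$, and defines
$$q_i=\Big\lfloor \frac{n_i+u_i}{\Delta}\Big\rfloor .$$
The coordinator stores $Q=\sum_i q_i$ and outputs $\hat n=\Delta Q$. There are two rules.

> 1. When an arrival increases $q_i$, site $i$ signals the coordinator, which adds $1$ to $Q$.
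> 2. While $Q\ge 4s+k$, the coordinator doubles $\Delta$ and tells the sites. Each site draws a new offset and sends its new $q_i$, and the coordinator recomputes $Q$.

Every party stores $O(1)$ words. If $n_i=a\Delta+r$ with $0\le r<\Delta$, a uniform offset gives $q_i=a+1$ with probability $r/\Delta$, and $q_i=a$ otherwise. So for a fixed count and a fixed step size,
$$\mathbb E\,q_i=n_i/\Delta,\qquad \operatorname{Var}q_i\le 1/4,\qquad q_i\le n_i/\Delta+1\ \text{ always}. \tag{1}$$

By the last inequality, whenever the coordinator is about to double $\Delta$ we have $n\ge\Delta(Q-k)\ge4s\Delta$. Since $n$ never decreases, in every execution and at all times
$$\Delta=1\qquad\text{or}\qquad \Delta\le \frac{n}{2s}. \tag{2}$$

**Communication.** If $N<4s$, then $\Delta$ stays $1$ and there are at most $N$ messages. Otherwise, by (2), $\Delta$ takes at most $\log_2(N/s)$ values. Each value costs at most $2k$ messages to set up and at most $\lceil 4s+k\rceil$ signals. Since $k\le s$, the total is $O(s\log(1+N/s))$ in both cases.

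**Accuracy.** Fix a sequence of $n$ arrivals. Imagine that each site draws in advance one offset for each power of two $D$. Let $Z_D$ be the estimate that step size $D$ and these offsets give for the present counts. Then $Z_1=n$. By (1) and the independence of the sites, $\mathbb E(Z_D-n)^2\le kD^2/4$.

The output is $Z_\Delta$. By (2), whatever value $\Delta$ has taken,
$$(\hat n-n)^2\le\sum_{D}(Z_D-n)^2,$$
where $D$ ranges over the powers of two with $2\le D\le n/(2s)$. This range is not random, so
$$\mathbb E(\hat n-n)^2\le\frac k4\sum_D D^2\le\frac k4\cdot\frac43\cdot\frac{n^2}{4s^2}=\frac{\varepsilon^2n^2}{12}.$$
By Markov's inequality, $|\hat n-n|>\varepsilon n$ with probability at most $1/12$. This proves (a). ∎

## 4. Proof of the lower bound

We need one standard estimate. For $h\ge1$, let $\beta_h$ be the largest point probability of a sum of $h$ independent fair bits. Then
$$\beta_h\le\min\{1/2,\ 1/\sqrt h\}. \tag{3}$$
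Indeed, with $t=\lceil h/2\rceil$ we have $\beta_h=\prod_{i=1}^t\frac{2i-1}{2i}\le\frac12$, and so $\beta_h^2\le\prod_{i=1}^t\frac{2i-1}{2i+1}=\frac1{2t+1}$.

Fix an $\varepsilon$-tracker, and set
$$m=\min\{N,\lceil k/10^4\rceil\},\qquad c=\frac{\sqrt m}{100\,\varepsilon}.$$
Since $k\le1/\varepsilon^2$, we have $\sqrt{m-1}\le 1/(100\varepsilon)$, and hence $m-1\le c$.

A *phase of weight $w$* is the following random input. Choose $x\in\{0,1\}^m$ uniformly. For $i=1,\dots,m$ in turn, give $x_iw$ items to site $i$.

**Lemma.** *Let $w\ge1$ be an integer. After any fixed sequence of $a$ arrivals with $a\le cw$ and $a+mw\le N$, a phase of weight $w$ causes at least $m/10$ messages in expectation.*

**Proof.** Fix all the protocol's coins for now. This determines every party's state at the start of the phase. Call a site $i\le m$

- *eager* if, from that state, it would send a message when given $w$ items and no message;
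- *active* if it actually sends or receives a message during the phase;
- *hidden* if it is neither eager nor active.

Eagerness does not depend on $x$. Let $H(x)$ be the set of hidden sites, let $h=|H(x)|$, and let $C$ be the number of messages in the phase.

**Step 1: sites that are not hidden cost messages.** Each message involves one site, so at most $C$ sites are active. An eager site is active whenever its bit is $1$, because it sends a message unless it first receives one. So the number of eager sites is at most $2\,\mathbb E_x C$, and
$$\mathbb E_x[m-h]\le3\,\mathbb E_x C. \tag{4}$$

**Step 2: hidden bits do not affect the output.** Change $x$ arbitrarily on $H(x)$. By induction along the execution, the messages stay the same. Indeed, a site in $H(x)$ receives no message and, not being eager, sends none under either value of its bit. Every other party sees the same events as before, and so acts as before.

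The output and the set of hidden sites are therefore unchanged. It follows that the subcubes
$$\{x' : x'_i=x_i\text{ for all } i\notin H(x)\}$$
partition $\{0,1\}^m$. On each of them, $h$ and the final output $\hat n$ are constant, while $S=\sum_i x_i$ is a constant plus a sum of $h$ independent fair bits.

**Step 3: many hidden bits cause errors.** The count at the end of the phase is $a+Sw$. Suppose one output is correct for two counts $n=a+Sw$ and $n'=a+S'w$, where $S<S'\le m$. Then $(1-\varepsilon)n'\le(1+\varepsilon)n$. Also $n\le a+(m-1)w\le2cw$. Hence
$$S'-S=\frac{n'-n}{w}\le\frac{2\varepsilon}{1-\varepsilon}\cdot\frac nw\le 16\,\varepsilon c=0.16\sqrt m .$$
So any one output is correct for at most $1+0.16\sqrt m$ values of $S$. By (3), on a subcube with $h\ge m/2$ the output is correct with probability at most
$$(1+0.16\sqrt m)\,\beta_h\le\tfrac12+0.16\sqrt2<\tfrac34 .$$

Now average over the coins as well. The failure probability is at most $0.1$, so $\Pr[h\ge m/2]\le0.4$. Thus $\mathbb E[m-h]\ge0.6\cdot m/2$, and (4) gives $\mathbb E\,C\ge m/10$. ∎

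**Proof of (b).** Define
$$M_0=0,\qquad w_j=1+\lfloor M_j/c\rfloor,\qquad M_{j+1}=M_j+mw_j .$$
Let $\ell$ be the largest index with $M_\ell\le N$. Since $M_1=m\le N$, we have $\ell\ge1$.

Run independent phases of weights $w_0,\dots,w_{\ell-1}$. At most $M_j\le cw_j$ items precede phase $j$, so the lemma applies conditionally on the earlier arrivals. The expected total cost is at least $\ell m/10$. Hence some fixed input has at least this expected cost.

If $m=N$, we are done, because $N\ge s\ln(1+N/s)$. Otherwise $m=\lceil k/10^4\rceil$, so $s/10^4\le c\le s$. The recurrence gives
$$1+M_{j+1}/c\le(1+M_j/c)(1+m/c).$$
Since $M_{\ell+1}>N$, it follows that $1+N/c\le(1+m/c)^{\ell+1}\le e^{2\ell m/c}$. Therefore
$$\frac{\ell m}{10}\ \ge\ \frac c{20}\ln\Big(1+\frac Nc\Big)\ \ge\ \frac{s}{2\cdot10^5}\,\ln\Big(1+\frac Ns\Big).$$
This proves (b). ∎

## 5. Three consequences

The proof of the theorem is complete. The same arguments also give the following.

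**More sites.** Section 3 used $k\le1/\varepsilon^2$ only to say that $k\le s$. For arbitrary $k$ and $N\ge 2$, the same protocol uses $O((k+\sqrt k/\varepsilon)\log N)$ messages, as in [HYZ].

**Constant-size messages.** The accuracy proof does not need the offsets at different scales to be independent. When $\Delta$ doubles, site $i$ may flip a fair bit $b_i$ and take $u_i+b_i\Delta$ as its new offset, where $\Delta$ is the old step size. This offset is uniform in $\{0,\dots,2\Delta-1\}$, and the new value of $q_i$ is $\lfloor(q_i+b_i)/2\rfloor$. If the coordinator stores each $q_i$, the site need only send $b_i$. The total communication is then $O(s\log(1+N/s))$ *bits* in every execution.

**Two-way communication is necessary** ([HYZ], Theorem 2.2). Suppose the coordinator never sends. Then a site's messages depend only on its own arrivals and the coins. Feeding only site $i$ gives a one-site tracker. By (b) with $k=1$, that site sends $\Omega(\varepsilon^{-1}\log(1+\varepsilon\lfloor N/k\rfloor))$ messages in expectation on its first $\lfloor N/k\rfloor$ items. Giving that many items to every site costs $\Omega(\frac k\varepsilon\log N)$ messages for large $N$.
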